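\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Br}{Br}
\def\O{\mathcal{O}}
\def\F{\mathcal{F}}
\def\Q{\mathcal{Q}}
\def\Z{\mathbb{Z}}
\def\FF{\mathbb{F}}

\title{Fusion-stable endosplit resolutions without saturation,\\ and splendid equivalences of blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be an $\F$-stable indecomposable capped endopermutation $kP$-module with $[V]\in D_k^\Omega(P)$. Huang proved that $V$ has an $\F$-stable endosplit $p$-permutation resolution if the fusion system $\F$ is saturated. We prove this under a weaker axiom, which holds for the fusion systems of blocks over all fields, and show that neither of the two saturation axioms suffices on its own. We deduce that a Morita equivalence of blocks with endopermutation source in $D_k^\Omega(P)$ comes from a splendid Rickard equivalence, over any field. We also prove the converse for equivalences which respect the identification of the defect groups. Finally, we settle Huang's guess that four conditions on such a pair of blocks are equivalent: for $p=2$, no two of them are. In particular, there are $2$-permutation equivalent blocks which are not splendidly Rickard equivalent.
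\end{abstract}

\section{Introduction}\label{s1}

In this paper $k$ is a field of prime characteristic $p$, groups are finite, and modules are finitely generated. For a $p$-group $P$, let $D_k(P)$ be the Dade group and $D_k^\Omega(P)$ its subgroup generated by relative syzygies. The two groups coincide for odd $p$ \cite{Bo}. An indecomposable capped endopermutation $kP$-module $V$ admits an endosplit $p$-permutation resolution precisely when $[V]\in D_k^\Omega(P)$ \cite[Theorem 14.3]{Th}. Huang \cite[Theorem 1.1]{H1} showed that if, in addition, $V$ is stable under a saturated fusion system, then so is a suitable resolution. For abelian $P$, following Linckelmann, he showed that the extension axiom is enough \cite[\S4]{H1}. One axiom covers both cases.

\begin{definition}\label{def:sea}
A fusion system $\F$ over $P$ satisfies the {\it strong extension axiom} if every $\F$-conjugacy class of subgroups has a member $Q$, with a Sylow $p$-subgroup $U$ of $\Aut_\F(Q)$, such that each isomorphism $\theta:R\to Q$ in $\F$ extends in $\F$ to $\{x\in N_P(R)\mid \theta c_x\theta^{-1}\in U\}$.
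\end{definition}

Unlike saturation, this does not restrict $\Aut_\F(P)$. It holds for the fusion system of a block over an arbitrary field (Lemma \ref{lem:examples}). Our main result is the following:

\begin{theorem}\label{theo:main}
Let $\F$ be a fusion system over $P$ satisfying the strong extension axiom, and let $V$ be an indecomposable capped endopermutation $kP$-module. Then $V$ has an $\F$-stable endosplit $p$-permutation resolution if and only if $V$ is $\F$-stable and $[V]\in D_k^\Omega(P)$.
\end{theorem}

The hypothesis on $\F$ cannot be omitted. Nor can it be replaced by the Sylow axiom or by the usual extension axiom.

\begin{theorem}\label{theo:sharp}
In each of the following situations there are a fusion system $\F$ over $P$ and an $\F$-stable indecomposable capped endopermutation $kP$-module, with class in $D_k^\Omega(P)$, which has no $\F$-stable endosplit $p$-permutation resolution:
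\begin{enumerate}
\item[\rm(i)] $p$ is any prime, $P=C_p^3$, and $\Aut_\F(Q)=1$ for all $Q\leq P$;
\item[\rm(ii)] $p=2$, and every morphism $\varphi$ in $\F$ whose image is fully normalised or fully centralised extends to $N_\varphi$.
\end{enumerate}
\end{theorem}

We turn to blocks. Let $b$ and $c$ be blocks of $kG$ and $kH$, and let $M$ be a $kGb$-$kHc$-bimodule which induces a Morita equivalence and has an endopermutation $kP$-source $V$. Then $P$ is identified with a common defect group, and there are source idempotents $i\in(kGb)^P$ and $j\in(kHc)^P$ with
\begin{equation}\label{eq:setup}
Mj\ \text{ a direct summand of }\ kGi\otimes_{kP}\Ind_{\Delta P}^{P\times P}(V);
\end{equation}
see Lemma \ref{lem:setup}. We say that a complex of bimodules, or a virtual bimodule, is {\it based at $(i,j)$} if each indecomposable bimodule occurring in it is a summand of $kGi\otimes_{kQ}jkH$ for some $Q\leq P$.

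\begin{theorem}\label{theo:blocks}
With this notation, and for an arbitrary field $k$, the following are equivalent:
\begin{enumerate}
\item[\rm(a)] $[V]\in D_k^\Omega(P)$.
\item[\rm(b)] There is a splendid Rickard complex based at $(i,j)$ whose homology is $M$ in degree $0$.
\item[\rm(c)] There is a $p$-permutation equivalence between $b$ and $c$ based at $(i,j)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:principal}
If $b$ and $c$ are principal blocks, then these conditions hold. Thus principal blocks which are Morita equivalent via a bimodule with endopermutation source are splendidly Rickard equivalent.
\end{corollary}

For splitting fields, the existence of a splendid Rickard equivalence under (a) is \cite[Theorem 1.2]{H1}. The closest earlier result to (c)$\Rightarrow$(a) is \cite[Theorem 1.1]{H2}, which treats a nilpotent block of $\mathrm{SU}_3(2)$. Our proof uses an invariant of $p$-permutation equivalences: the parity of the multiplicity of $kP\otimes_{kS}kP$ in a source algebra, for certain $S\leq P$.

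Now let $k$ be a splitting field, and lift $b$ and $c$ to a complete discrete valuation ring $\O$ of characteristic $0$. Huang \cite[Guess 1.3]{H1} suggested that, given $M$, the following are equivalent:
\begin{enumerate}
\item[(i)] $[V]\in D_k^\Omega(P)$;
\item[(ii)] the two blocks are globally isotypic;
\item[(iii)] they are $p$-permutation equivalent;
\item[(iv)] they are splendidly Rickard equivalent.
\end{enumerate}
One has (i)$\Rightarrow$(iv)$\Rightarrow$(iii)$\Rightarrow$(ii) by \cite{H1} and \cite[Theorem 1.6]{BP}, so all four hold for odd $p$. Theorem \ref{theo:blocks} proves the equivalence of (i), (iii) and (iv) for equivalences based at $(i,j)$. For the conditions as stated, the answer is the opposite one.

\begin{theorem}\label{theo:guess}
Let $p=2$, let $k$ be algebraically closed and let $\O$ be large enough. Then none of the implications {\rm(i)$\Rightarrow$(iv)$\Rightarrow$(iii)$\Rightarrow$(ii)} can be reversed.
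\end{theorem}

McHugh \cite{McH} found isotypic blocks which are not $p$-permutation equivalent, using Galois conjugation. In our example the blocks are nilpotent. We know of no earlier example of $p$-permutation equivalent blocks which are not splendidly Rickard equivalent.

After the preliminaries in Section \ref{s2}, the four theorems are proved in Sections \ref{s3}--\ref{s6}.

\section{Preliminaries}\label{s2}

We use \cite{AKO} for fusion systems and \cite{Lin} for blocks, source algebras and Brauer constructions. We write $W\mid W'$ if $W$ is isomorphic to a direct summand of $W'$. A {\it quaternion group} is a generalised quaternion group of order at least $8$.

\subsection{Stable resolutions and superclass functions}

An {\it endosplit $p$-permutation resolution} of $V$ is a bounded complex $Y$ of $p$-permutation modules whose homology is $V$ in degree $0$ and for which $Y\otimes_kY^*$ is split. The module $V$, or the complex $Y$, is {\it $\F$-stable} if for each $\varphi:Q\to P$ in $\F$ its restrictions along $\varphi$ and along the inclusion have the same indecomposable summands with vertex $Q$, up to isomorphism and ignoring multiplicities. For a $p$-biset functor $F$, let $F(\F)$ consist of the $a\in F(P)$ with $\varphi^*a=\Res^P_Qa$ for all such $\varphi$.

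Let $C(P)$ be the group of integer-valued functions on the conjugacy classes of subgroups of $P$. Let $\omega_{P/R}$ be the characteristic function of the subgroups contained in a conjugate of $R$. By \cite[Theorem 1.2]{BY}, there is an exact sequence of $p$-biset functors
\begin{equation}\label{eq:BY}
0\longrightarrow C_b\longrightarrow C\stackrel{\Psi}{\longrightarrow}D_k^\Omega\longrightarrow0,
\end{equation}
where $\Psi(\omega_{P/R})=[\Omega_{P/R}(k)]$ for $R<P$, and $C_b$ is the functor of Borel--Smith functions. One of the Borel--Smith conditions says that, for each section $T/S\cong C_p\times C_p$, the number
\[
n_{T/S}(f)=f(S)+pf(T)-\sum_{S<R<T}f(R)
\]
vanishes for $f\in C_b(P)$. Thus $n_{T/S}(f)$ depends only on $\Psi(f)$.

We shall use the following consequence of \cite[Proposition 5.8.11]{Lin}; see \cite[\S3]{Mi2}.
\begin{enumerate}
\item[(S)] A bounded complex of $p$-permutation modules, all of whose Brauer constructions have homology only in degree $0$, is homotopy equivalent to its homology.
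\end{enumerate}

\begin{proposition}[Huang \cite{H1}]\label{prop:Huang}
Let $\F$ be any fusion system over $P$, and let $V$ be an indecomposable capped endopermutation $kP$-module.
\begin{enumerate}
\item[\rm(i)] $V$ has an $\F$-stable endosplit $p$-permutation resolution $Y$ if and only if $[V]\in\Psi(C(\F))$. In that case $\Res^P_Q(Y)^*\otimes_k{}_\varphi Y$ is split for every $\varphi:Q\to P$ in $\F$.
\item[\rm(ii)] If $d\in D_k^\Omega(\F)$, then $p^md\in\Psi(C(\F))$ for some $m\geq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (ii) is \cite[Lemma 3.7]{H1}. The construction of $Y$ from a stable function in \cite[\S3.3]{H1} does not use saturation. Conversely, given $Y$, let $h(Q)$ be the degree of the homology of $Y(Q)$. Then $\Psi(h)=[V]$ by \cite[Lemma 3.10, Proposition 3.12]{H1}. Since $h(Q)$ is determined by the summands of $\Res^P_Q(Y)$ with vertex $Q$, we have $h\in C(\F)$. The last assertion of (i) now follows from (S).
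\end{proof}

\subsection{Equivalences of blocks}

We use the wide definitions of \cite{BP}. Thus a {\it splendid Rickard complex} is a bounded complex $X$ of $p$-permutation $kGb$-$kHc$-bimodules with twisted diagonal vertices such that $X^*\otimes_{kG}X\simeq kHc$ and $X\otimes_{kH}X^*\simeq kGb$. A {\it $p$-permutation equivalence} is a virtual bimodule of this kind which satisfies the corresponding equations. Both lift from $k$ to $\O$.

\begin{proposition}[{\cite[Theorems 1.1, 1.2 and \S14]{BP}, \cite{BM}}]\label{prop:BP}
Let $k$ be algebraically closed and let $\gamma$ be a $p$-permutation equivalence between two blocks.
\begin{enumerate}
\item[\rm(i)] For some identification of defect groups, $\Delta P$ contains a vertex of every constituent of $\gamma$ and is a vertex of exactly one. If that constituent is a summand of $kGi\otimes_{kP}jkH$ for source idempotents $i,j$, then $i$ and $j$ determine the same fusion system, and $\gamma$ is based at $(i,j)$.
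\item[\rm(ii)] If $\gamma$ is the Euler characteristic of a splendid Rickard complex without contractible summands, then all terms of that complex are relatively $\Delta P$-projective.
\end{enumerate}
\end{proposition}

In \cite{BP}, the last assertion of (i) takes the form that the Brauer pairs of each constituent are contained in conjugates of a maximal $\gamma$-Brauer pair. Our form follows by choosing a vertex $\Delta Q$ with $Q$ fully centralised: all local points of $Q$ belonging to the given Brauer pairs then meet the source algebras \cite[\S8.7]{Lin}.

\subsection{Quaternion sections}

Here $p=2$ and $k$ is algebraically closed. For $d\in D_k(P)$ and $S\leq P$, let $d_S\in D_k(N_P(S)/S)$ be the deflation-restriction of $d$. We need two parts of the classification of endopermutation modules.
\begin{enumerate}
\item[(D1)] If $T$ is quaternion, then $D_k^\Omega(T)$ has index $2$ in $D_k(T)$, and there is an endotrivial $kT$-module of dimension $|T|/2\pm1$ \cite{CT}.
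\item[(D2)] If $d\notin D_k^\Omega(P)$, then there is an $S$, which may be taken in a genetic basis, such that $N_P(S)/S$ is quaternion and $d_S\notin D_k^\Omega(N_P(S)/S)$ \cite[\S\S7--10]{Bo}.
\end{enumerate}
Let $T$ be quaternion with centre $Z$. For an endopermutation $kT$-module $V$ of odd dimension, let $\rho(V)\in\Z/2$ be the multiplicity of $kT$ in $\End_k(V)$.

\begin{lemma}\label{lem:rho}
The map $\rho$ induces a homomorphism $D_k(T)\to\Z/2$ with kernel $D_k^\Omega(T)$.
\end{lemma}

\begin{proof}
Every nontrivial subgroup of $T$ contains $Z$, so
\[
\dim\End_k(V)\big/\dim\End_k(V)(Z)\equiv1+\rho(V)|T|\pmod{2|T|}.
\]
The left side is multiplicative in $V$. For $V=kX$ it is $(|X|/|X^Z|)^2$, and for $V=\Omega_X(k)$ it is $((|X|-1)/(|X^Z|-1))^2$. Both are $1$ modulo $2|T|$. Hence $\rho$ is defined on $D_k(T)$ and vanishes on $D_k^\Omega(T)$. Since $(|T|/2\pm1)^2\equiv1+|T|$, the lemma follows from (D1).
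\end{proof}

For a saturated fusion system $\F$ over $P$, let $\Q(\F)$ be the set of fully normalised subgroups $S$ with $N_P(S)/S$ quaternion. For such $S$ put $\rho_S(d)=\rho(d_S)$.

\begin{lemma}\label{lem:detect}
An $\F$-stable class $d\in D_k(P)$ lies in $D_k^\Omega(P)$ if and only if $\rho_S(d)=0$ for all $S\in\Q(\F)$.
\end{lemma}

\begin{proof}
The condition is necessary because deflation and restriction preserve $D_k^\Omega$. Suppose $d\notin D_k^\Omega(P)$, and take $S$ of maximal order with $d_S\notin D_k^\Omega$. There is a morphism $\varphi:N_P(S)\to P$ in $\F$ with $\varphi(S)$ fully normalised, and $d_S$ is a restriction of $d_{\varphi(S)}$. So we may assume that $S$ is fully normalised. For $S<R\leq N_P(S)$, the class $(d_S)_{R/S}$ is a restriction of $d_R$, and so lies in $D_k^\Omega$. By (D2) applied to $d_S$, the group $N_P(S)/S$ is quaternion. Thus $S\in\Q(\F)$ and $\rho_S(d)\neq0$.
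\end{proof}

\section{Proof of Theorem \ref{theo:main}}\label{s3}

\begin{lemma}\label{lem:examples}
The strong extension axiom holds in each of the following cases:
\begin{enumerate}
\item[\rm(i)] $P$ is abelian and $\F$ satisfies the extension axiom;
\item[\rm(ii)] $\F$ is generated by a saturated system $\F_0$ over $P$ and automorphisms of $P$ preserving $\F_0$;
\item[\rm(iii)] $\F$ is the fusion system of a block over any field.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), all morphisms extend to $P$. In (ii), take $Q$ fully $\F_0$-normalised and $U\geq\Aut_P(Q)$. Then $U\cap\Aut_{\F_0}(Q)=\Aut_P(Q)$. An isomorphism $\theta:R\to Q$ has the form $\theta_0\alpha$, with $\theta_0$ in $\F_0$ and $\alpha\in\Aut_\F(P)$. If $\theta c_x\theta^{-1}=\theta_0c_{\alpha(x)}\theta_0^{-1}$ lies in $U$, then it lies in $\Aut_P(Q)$, so $\alpha(x)\in N_{\theta_0}$. Now extend $\theta_0$.

By \cite[Theorem 5.2]{BKY}, the system in (iii) is generated by the saturated system $\F_0$ of a block over a splitting field and one automorphism. That automorphism is induced by an element carrying a maximal Brauer pair to a Galois conjugate, so it preserves $\F_0$. Hence (ii) applies.
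\end{proof}

\begin{lemma}\label{lem:H1}
For every $\Sigma\leq\Aut(P)$, the map $\Psi:C(P)^\Sigma\to D_k^\Omega(P)^\Sigma$ is surjective.
\end{lemma}

\begin{proof}
By \cite[Theorem III.5.4]{tD}, $C_b(P)$ is spanned by the functions $Q\mapsto\dim W^Q$, where $W$ runs over the irreducible real representations of $P$. Galois conjugate representations give the same function. The functions from different Galois classes are nonzero multiples of those of distinct irreducible rational representations. They are linearly independent, by Artin's induction theorem. So $C_b(P)$ has a basis permuted by $\Sigma$, and $H^1(\Sigma,C_b(P))=0$ by Shapiro's lemma. Now use \eqref{eq:BY}.
\end{proof}

Assume from now on that $\F$ satisfies the strong extension axiom. Let $\Sigma$ be a Sylow $p$-subgroup of $\Aut_\F(P)$, and put $\tilde P=P\rtimes\Sigma$ and $\Gamma=P\times\tilde P$. For $\psi:R\to P$ in $\F$, let $\Delta(\psi)=\{(\psi(v),v)\mid v\in R\}\leq\Gamma$. The family $\mathcal D$ of these subgroups is closed under conjugation and under taking subgroups.

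The next lemma provides a substitute for a characteristic biset. It adapts the constructions of Broto--Levi--Oliver \cite[\S5]{BLO} and Reeh \cite{Re}.

\begin{lemma}\label{lem:biset}
There is an integral combination $X$ of the $\Gamma$-sets $\Gamma/\Delta(\psi)$ such that $|X^{\Delta(\psi)}|$ depends only on the domain of $\psi$, and the sum of the coefficients with $\psi\in\Aut_\F(P)$ is prime to $p$.
\end{lemma}

\begin{proof}
Start with the sum of the $\Gamma/\Delta(\psi)$ over $\psi\in\Aut_\F(P)/\Sigma$. This has the required property for the domain $P$. Let $R<P$, and suppose that $X$ has the property for all domains of order greater than $|R|$.

Choose $Q$ and $U$ as in Definition \ref{def:sea} for the class of $R$. By Sylow's theorem, there is an isomorphism $\psi_0:R\to Q$ in $\F$ which carries $\Aut_{\tilde P}(R)$ into $U$. Let $\psi\in\Hom_\F(R,P)$, $N=N_\Gamma(\Delta(\psi))$ and $\theta=\psi_0\psi^{-1}$. If $(x,s)\in N$, then $\theta c_x\theta^{-1}=\psi_0c_s\psi_0^{-1}\in U$. So $\theta$ extends to a morphism $\tilde\theta$ on the first projection of $N$, and $\tilde\theta\times\mathrm{id}$ embeds $N$ in $N_\Gamma(\Delta(\psi_0))$.

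Thus $W=N/\Delta(\psi)$ acts on both $X^{\Delta(\psi)}$ and $X^{\Delta(\psi_0)}$. If $\Delta(\psi)<L\leq N$, then $L$ and its image are either both outside $\mathcal D$, or both in $\mathcal D$ with the same domain. Hence each $w\neq1$ in $W$ has the same number of fixed points on the two virtual sets. Counting orbits gives
\[
|X^{\Delta(\psi)}|\equiv|X^{\Delta(\psi_0)}|\pmod{|W|}.
\]
Adding $\Gamma/\Delta(\psi)$ to $X$ increases $|X^{\Delta(\psi)}|$ by $|W|$. It does not affect the other conjugacy classes of subgroups of order at least $|R|$. So we can make the two numbers equal for every $\psi$. Do this for each $\tilde P$-class of subgroups of order $|R|$, and continue by descending induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
By Proposition \ref{prop:Huang} (i), we must show that $\Psi:C(\F)\to D_k^\Omega(\F)$ is surjective.

Let $F$ be a $p$-biset functor and let $Q,R\leq P$. For an injective homomorphism $\psi:R\to Q$, let the $(Q\times\tilde P)$-set $(Q\times\tilde P)/\Delta(\psi)$ act as the following map $F(P)^\Sigma\to F(Q)$: restrict to $R$, transport along $\psi$, and induce to $Q$. Since $\tilde P$ fixes $F(P)^\Sigma$, this map depends only on the conjugacy class of $\Delta(\psi)$. The construction extends linearly and is natural in $F$. By the Mackey formula, it is compatible with restriction on the left.

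For $\varphi:Q\to P$ in $\F$, the restrictions of $X$ to $Q\times\tilde P$ along $\varphi$ and along the inclusion have the same fixed point numbers, so they are equal. Hence $X$ defines a natural map
\[
\xi:F(P)^\Sigma\longrightarrow F(\F)\subseteq F(P)^\Sigma.
\]
On $F(\F)$, the orbit $\Gamma/\Delta(\psi)$ acts as $\Ind_{\psi(R)}^P\Res^P_{\psi(R)}$. So $\xi$ acts there as the element $x=X/\tilde P$ of the Burnside ring of $P$. By Lemma \ref{lem:biset}, all the numbers $|x^Q|$ are prime to $p$. Since $\prod_Q(x-|x^Q|)=0$, there are an integer $n$ prime to $p$ and an integral polynomial $g$ with $xg(x)=n$.

Let $d\in D_k^\Omega(\F)$. By Lemma \ref{lem:H1}, $d=\Psi(f)$ for some $f\in C(P)^\Sigma$. Then $\xi g(\xi)f$ lies in $C(\F)$ and maps to $nd$. By Proposition \ref{prop:Huang} (ii), some $p^md$ also lies in $\Psi(C(\F))$. Hence so does $d$.
\end{proof}

\section{Proof of Theorem \ref{theo:sharp}}\label{s4}

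By Proposition \ref{prop:Huang} (i), it suffices in each case to find a class in $D_k^\Omega(\F)$ outside $\Psi(C(\F))$.

\begin{proof}[Proof of Theorem \ref{theo:sharp} {\rm(i)}]
Choose a generator of each subgroup of order $p$ of $P=C_p^3$. Let $\F$ be generated by the isomorphisms which send one chosen generator to another. All automorphism groups in $\F$ are trivial. Fix a subgroup $R$ of order $p$, and let $e=|D_k(C_p)|$, which is $1$ for $p=2$ and $2$ otherwise. Then $d=\Psi(e\omega_{P/R})$ is $\F$-stable.

For $T\leq P$ of order $p^2$, the number $n_{T/1}(e\omega_{P/R})$ is $0$ if $R\leq T$ and $e$ otherwise. For $f\in C(\F)$, however, $n_{T/1}(f)\equiv f(1)-f(R)\pmod p$ for every $T$. Hence $\Psi(f)\neq d$.
\end{proof}

\begin{lemma}\label{lem:group}
There is a group $G$ with a normal $2$-subgroup $Q$ such that $G/Q\cong A_4$ and, with $S$ the Sylow $2$-subgroup of $G$, the following hold:
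\begin{enumerate}
\item[\rm(i)] $S/K\cong D_8$ for some $K\trianglelefteq S$ with $K\leq Q$;
\item[\rm(ii)] if $S=\langle g,h\rangle Q$, and $R\leq Q$ is centralised by $g$ and normalised by $h$, then $R\leq Z(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda=\FF_4[x]/(x^8)$, and write $\lambda_n$ for the coefficient of $x^n$ in $\lambda\in\Lambda$. Let $\omega$ generate $\FF_4^\times$, and let $\tau$ be the $\FF_4$-algebra automorphism $x\mapsto\omega x$. Put $w=(1+\omega x)/(1+x)$ and $U=\langle w,\tau(w)\rangle$. Since $w\tau(w)\tau^2(w)=1$, the group $U$ is $\tau$-stable. The map $u\mapsto u_1$ induces $U/U^2\cong\FF_4$. Hence $u+1$ has valuation $1$, $2$ or $4$ for every $u\neq1$ in $U$.

Let $S$ be the group of maps $(u,c):\lambda\mapsto u\lambda+c$ with $u\in U$ and $c_0=u_1^2$. Let $Q$ be the subgroup defined by $u_1=0$. The map $t:\lambda\mapsto\omega^2\tau(\lambda)$ has order $3$ and normalises $S$. For $G=S\langle t\rangle$ we have $G/Q\cong A_4$. The commutator of $(u,c)$ and $(v,d)$ is the translation by $(u+1)d+(v+1)c$.

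(i) Choose an additive map $\ell:\FF_4\to\FF_2$ with $\ell(1)=1$. Then $(v,d)\mapsto\ell(v_2+d_1)$ is an $S$-invariant homomorphism on $Q$; let $K$ be its kernel. It sends $(u,c)^2$ to $\ell(u_1^2+u_1^3)$, which is nonzero for exactly one value of $u_1$. Thus $S/K\cong D_8$.

(ii) Write $g=(u,c)$ and $h=(u',c')$, and let $(v,d)\in R$. Then $v+1=(u+1)d/c$. The commutator of $h$ and $(v,d)$ is therefore the translation by $yd$, where $y=u'+1+(u+1)c'/c$. Here $y_0=0$ and $y_1=u_1'(1+u_1'/u_1)\neq0$. This translation lies in $R$, so it commutes with $g$, and hence $x^2d=0$. Then $v+1\in x^7\Lambda$, so $v=1$, and therefore $d\in x^7\Lambda$. Such translations are central in $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:sharp} {\rm(ii)}]
In Lemma \ref{lem:group}, choose $Q<P<S$, and let $\F$ be the fusion system over $P$ induced by conjugation in $G$. A morphism whose domain is not contained in $Q$ is induced by $S$, and so extends to $P$.

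Let $\varphi=c_a:R'\to R$, where $R\leq Q$ is fully normalised or fully centralised. If ${}^aN_\varphi\leq P$, then $c_a$ is the required extension. Otherwise, since ${}^aN_\varphi\leq N_P(R)C_S(R)$, there is $g\in C_S(R)\setminus P$. A conjugate of $g$ lies in $P\setminus Q$. The orders of $N_Q(R)$ and $C_Q(R)$ are constant on the class of $R$, so the hypothesis on $R$ gives an element $h\in N_P(R)\setminus Q$. Then $R\leq Z(G)$, and $\varphi$ is the identity, which extends.

The group $K$ has three $G$-conjugates. For exactly two of them, say $K_1$ and $K_2$, we have $P/K_r\cong C_2\times C_2$. The class $d=\Psi(\omega_{P/K_1})$ is fixed by $S$. Its restriction to $Q$ is zero because $|Q/K_1|=2$. Thus $d$ is $\F$-stable. Moreover,
\[
n_{P/K_1}(\omega_{P/K_1})=1,\qquad n_{P/K_2}(\omega_{P/K_1})=0.
\]
Let $f\in C(\F)$. The two subgroups other than $Q$ strictly between $K_r$ and $P$ are $S$-conjugate. So $n_{P/K_r}(f)\equiv f(K)-f(Q)\pmod2$ for both values of $r$. Hence $\Psi(f)\neq d$.
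\end{proof}

\section{Proof of Theorem \ref{theo:blocks}}\label{s5}

Let $Q$ be a $p$-group and $W$ a $kG$-$kQ$-bimodule which is projective over $kG$. Put $E(W)=\End_{kG}(W)^{\rm op}$. This is an interior $Q$-algebra, isomorphic to $W^*\otimes_{kG}W$ as a bimodule. We call $W$ {\it small} if it is a summand of a sum of bimodules $W'\otimes_{kR}kQ$ with $R<Q$. Equivalently, $E(W)(Q)=0$.

For a $kQ$-module $V$, make $W\otimes V$ a bimodule by $g(w\otimes v)u=gwu\otimes u^{-1}v$. Then $E(W\otimes V)\cong E(W)\otimes\End_k(V^*)$, and \eqref{eq:setup} reads $Mj\mid kGi\otimes V$.

Given source idempotents $i$ and $j$, we write $A=ikGi$ and $B=jkHj$. We denote by $(Q,e_Q)$ the Brauer pairs and by $\F$ the fusion system determined by $i$.

\subsection{Construction of the Rickard complex}

For splitting fields, the next lemma is due to Puig \cite[7.6]{Pu}. The proposition after it uses the construction of Rickard \cite[\S7]{Ri} and Linckelmann \cite[\S9.11]{Lin}. We give proofs which work over any field.

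\begin{lemma}\label{lem:setup}
The vertex $P$ of $M$ projects isomorphically onto defect groups of $b$ and $c$, and there are source idempotents $i,j$ satisfying \eqref{eq:setup}. For any such pair, $V$ is $\F$-stable.
\end{lemma}

\begin{proof}
Since $M$ is projective on both sides and $V$ is capped, both projections are injective on $P$. Let $D$ be a defect group of $c$ with source idempotent $j$. The $kG$-$kD$-bimodule $N=Mj$ is indecomposable and not small, because $E(N)\cong B$. We have $N\mid\Res_{G\times D}(M)$ and $M\mid N\otimes_{kD}jkH$. So, after conjugating $D$ and $j$, the module $N$ has vertex $P$ and source $V$. As $N$ is not small, $P$ projects onto $D$. By symmetry it also projects onto a defect group of $b$. Now $N\mid kGb\otimes V$, so $N\mid kGi\otimes V$ for a primitive idempotent $i\in(kGb)^P$. As $N$ is not small, $\Br_P(i)\neq0$.

Let $\F_0$ be as in the proof of Lemma \ref{lem:examples} (iii). By Alperin's fusion theorem for $\F_0$, the system $\F$ is generated by the automorphisms $\varphi\in\Aut_\F(Q)$ of $\F_0$-centric subgroups $Q$. Fix such a $\varphi$, and let $V_0$ be the cap of $\Res^P_Q(V)$. The algebra $kC_G(Q)e_Q$ has one simple module. So, up to conjugacy, there is one primitive idempotent $l\in(kG)^Q$ with $\Br_Q(l)e_Q\neq0$. Hence $(kGl)_\varphi\cong kGl$, and $kQ_\varphi\mid lkGl$.

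Put $W=kGl\otimes V_0$. The algebra $E(W)(Q)\cong(lkGl)(Q)$ is local. So $W=W_0\oplus W_1$ with $W_0$ indecomposable and $W_1$ small. The restriction of $N$ to $Q$ is not small, so it has $W_0$ as a summand. Hence $E(W_0)$, being a summand of $B$, is a permutation bimodule. As $W_1$ is small, every indecomposable summand of $E(W)$ with a twisted diagonal vertex of order $|Q|$ occurs in $E(W_0)$. But $kQ_\varphi\otimes\End_k(V_0^*)$ has such a summand, and its source is the cap of ${}_\varphi V_0^*\otimes V_0$. This cap is therefore trivial, so ${}_\varphi V_0\cong V_0$.
\end{proof}

\begin{proposition}\label{prop:ab}
In Theorem \ref{theo:blocks}, {\rm(a)} implies {\rm(b)}.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:examples} and \ref{lem:setup} and Theorem \ref{theo:main}, $V$ has an $\F$-stable resolution $Y$. The complex $X'=(kGi\otimes Y)\otimes_{kP}jkH$ is based at $(i,j)$. Its homology is a bimodule $M'$ in degree $0$, projective on both sides, and $M\mid M'$.

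The $k(P\times P)$-module $A$ is a sum of modules $\Ind_{\Delta(\psi)}^{P\times P}(k)$ with $\psi:R\to P$ in $\F$. So $(kGi\otimes Y)^*\otimes_{kG}(kGi\otimes Y)$ is a sum of complexes induced from complexes ${}_\psi Y^*\otimes\Res^P_R(Y)$. These are split, by Proposition \ref{prop:Huang} (i). Hence $X'^*\otimes_{kG}X'$ is a split complex of $kH$-$kH$-bimodules. Taking $H$-fixed points shows that the endomorphism algebra of $X'$ in the homotopy category is $\End_{k(G\times H)}(M')$.

Thus $X'$ has a summand $X$ with homology $M$, and $X^*\otimes_{kG}X\simeq M^*\otimes_{kG}M\cong kHc$. The adjunction maps $kGb\to X\otimes_{kH}X^*\to kGb$ are quasi-isomorphisms, so $X\otimes_{kH}X^*\cong kGb\oplus X_1$ for some complex $X_1$. Tensoring with $X$ and using the Krull--Schmidt theorem gives $X_1\otimes_{kG}X\simeq0$. Tensoring this with $X^*$ gives $X_1\simeq0$.
\end{proof}

\subsection{Two parity lemmas}

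In this subsection and the next, $p=2$ and $k$ is algebraically closed. By Green's theorem, a small indecomposable bimodule is then induced from a proper subgroup.

Recall that $\dim A/|P|$ is odd. Projective $A$-modules have dimension divisible by $|P|$, so there is a simple $kGb$-module $L$ with $\dim iL$ odd. Put
\[
\epsilon(W)=\dim\Hom_{kG}(W,L)\in\Z/2.
\]
Then $\epsilon(kGi)=1$, and $\epsilon$ vanishes on small bimodules.

For $Q\leq P$, call a $kG$-$kQ$-bimodule $W$ {\it admissible} if $W\mid kG\otimes kX$ for some $Q$-set $X$, and $e_RW(\Delta R)=W(\Delta R)$ for all $R\leq Q$. The bimodules $kGi\otimes kX$ are admissible. Admissibility passes to summands, and is preserved by restriction and induction between subgroups of $P$.

\begin{lemma}\label{lem:mult}
Suppose that $kC_G(Q)e_Q$ has one simple module, and let $l\in(kG)^Q$ be a primitive idempotent with $\Br_Q(l)e_Q\neq0$. Then every admissible $kG$-$kQ$-bimodule $W$ is the sum of $(kGl)^m$ and a small bimodule, where $m\equiv\epsilon(W)\pmod2$.
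\end{lemma}

\begin{proof}
An indecomposable summand of $W$ which is not small is a summand of $kG$, and by admissibility it is isomorphic to $kGl$. Thus $\epsilon(W)=m\,\epsilon(kGl)$. Taking $W=kGi$ shows that $\epsilon(kGl)=1$.
\end{proof}

The two mixed terms of $E(W_1\oplus W_2)$ are dual bimodules. Hence any additive integer invariant of bimodules which is unchanged by duality gives, when applied to $E(W)$, a function of $W$ that is {\it additive modulo $2$}. An example is the multiplicity $\phi(E)$ of the free bimodule $kQ\otimes_kkQ$ in $E$.

Suppose that $Q$ has a unique subgroup $Z$ of order $2$, and that $E$ is a permutation bimodule which is free on both sides. Every nontrivial stabiliser of a basis element then contains $\Delta Z$, so
\begin{equation}\label{eq:free}
|Q|^2\phi(E)=\dim E-\dim E(\Delta Z).
\end{equation}

\begin{lemma}\label{lem:quat}
Suppose that the defect group $P$ of $b$ is quaternion. If $W$ is a small summand of $kGb\otimes kX$ for a $P$-set $X$, then $\phi(E(W))$ is even.
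\end{lemma}

\begin{proof}
The number $\phi(E(W))$ is additive modulo $2$ and is unchanged when $W$ is induced. So it suffices to show that $\phi(lkGl)$ is even whenever $Q<P$ and $l\in(kGb)^Q$ is primitive with $\Br_Q(l)\neq0$. After conjugation we may assume that $l\in A$. We use induction on $|Q|$.

Let $Z=\langle z\rangle$ be the centre of $P$. The block $b$ and the block $e_Z$ of $C_G(z)$ have defect group $P$ and the same fusion system. By Cabanes and Picaronny \cite{CP}, two such blocks are isotypic in Brou\'e's sense. In particular, there is an isometry $J$ from the generalised characters of $b$ onto those of $e_Z$ such that, for $u\in Z$, if $\theta$ vanishes outside the $2$-section of $u$ then so does $J\theta$. Since $z$ is central in $C_G(z)$, the Cartan invariants of $e_Z$ are twice those of its image in $k[C_G(z)/Z]$. So any two virtual projective characters of $e_Z$ have an even scalar product.

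If $Q\leq Z$, lift $l$ to $(\O G)^Q$ and put $\theta_u=\sum_\chi\chi(ul)\chi$ for $u\in Q$, where $\chi$ runs over the irreducible characters of $b$. The value $\theta_u(g)$ is the trace of $(g,u)$ on the relatively $\Delta Q$-projective lattice $\O Gl$. So $\theta_u$ vanishes outside the section of $u$. If $Q=1$, then $\phi(lkGl)=\langle J\theta_1,J\theta_1\rangle$ is even.

Let $Q=Z$. The trace of conjugation by $z$ on $l\O Gl$ is $\langle\theta_z,\theta_z\rangle$. So \eqref{eq:free} gives
\[
4\phi(lkGl)=\langle\theta_1,\theta_1\rangle-\langle\theta_z,\theta_z\rangle.
\]
Both $\Phi=J\theta_1$ and $\Phi':g\mapsto(J\theta_z)(zg)$ are virtual projective characters. The coefficients of $\Phi'$ are those of $J\theta_z$ up to sign, and $\chi(l)\equiv\chi(zl)\pmod2$. Hence $\Phi=\Phi'+2\Phi''$ for a generalised character $\Phi''$. It vanishes on $2$-singular elements, so it is virtually projective. Then $\phi(lkGl)=\langle\Phi',\Phi''\rangle+\langle\Phi'',\Phi''\rangle$ is even.

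Let $|Q|\geq4$. Then $e_Q$ has a cyclic defect group, so it is nilpotent and has one simple module. By Lemma \ref{lem:mult} and induction, $\phi(lkGl)\equiv\phi(\Res_{Q\times Q}A)\pmod2$. By \eqref{eq:free}, the latter number is $|P:Q|^2\phi(A)$, which is even.
\end{proof}

\subsection{An invariant of source algebras}

The defect group $P$ is again arbitrary. For $S\leq P$ and a $kP$-$kP$-bimodule $E$, let $\kappa_S(E)\in\Z/2$ be the multiplicity of $kP\otimes_{kS}kP$ in $E$.

Fix $S\in\Q(\F)$, and put $T=N_P(S)$, $\bar T=T/S$ and $\bar G=TC_G(S)/S$. As $S$ is fully normalised, $e_S$ is a block of $TC_G(S)$ with defect group $T$. Its image $\bar e$ is a block of $k\bar G$ with defect group $\bar T$.

Let $E$ be an interior $T$-algebra with a $T\times T$-stable basis which is free on both sides. Following an idea of Puig and Zhou \cite{PZ}, form the interior $\bar T$-algebra
\[
\bar E=E(S)\otimes_{kC_P(S)}k\bar T,\qquad(x\otimes t)(y\otimes u)=x\,{}^ty\otimes tu.
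\]
It has the following three properties.
\begin{enumerate}
\item[(1)] $\overline{kG}\cong k\bar G$.
\item[(2)] If $V$ is an endopermutation module and $\End_k(V)(S)\cong\End_k(V_S)$, then $\overline{E\otimes\End_k(V)}\cong\bar E\otimes\End_k(V_S)$. The isomorphism is $(x\otimes y)\otimes t\mapsto(x\otimes t)\otimes yt$.
\item[(3)] If $E$ is an interior $P$-algebra with such a basis, then $\kappa_S(E)=\phi(\bar E)$ modulo $2$.
\end{enumerate}
For (3), let $N=N_{P\times P}(\Delta S)$ act on the basis elements fixed by $\Delta S$. An orbit with stabiliser $R$ gives one orbit of $\bar T\times\bar T$ on a basis of $\bar E$, with stabiliser isomorphic to $R/\Delta S$. So both sides of (3) count the orbits with $R=\Delta S$.

\begin{lemma}\label{lem:invariant}
Let $W$ be an admissible $kG$-$kP$-bimodule with $\epsilon(W)=1$. Then $\kappa_S(E(W))=\kappa_S(A)$, and $\dim\overline{E(W)}/|\bar T|$ is odd.
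\end{lemma}

\begin{proof}
Consider the functions $\phi(\overline{E(W')})$ and $\dim\overline{E(W')}/|\bar T|$ on admissible $kG$-$kT$-bimodules $W'$. Both are additive modulo $2$. If $W'$ is small, then $W'\mid kG\otimes kX$ with $X^T=\varnothing$. By (1), (2) and admissibility, $\overline{E(W')}\cong E(W'')$ for a summand $W''$ of $k\bar G\bar e\otimes k[X^S]$, and $W''$ is small. The first function is then even by Lemma \ref{lem:quat}. The second is even because, for a bimodule induced from $R<\bar T$, the dimension of $E$ is divisible by $|\bar T:R|^2|R|$.

The subgroup $T$ is $\F$-centric, so Lemma \ref{lem:mult} applies to it, with an idempotent $l\in(kG)^T$. Hence each function has the same parity at $W$, at $kGi$ and at $kGl$. With (3), this proves the first assertion.

Finally, $l'=\Br_S(l)$ is primitive in $(kC_G(S))^T$. It stays primitive in $(k[TC_G(S)])^T$, on which $\Br_S$ has nilpotent kernel. So $l'$ is a source idempotent of the block $e_S$ of $TC_G(S)$. Therefore $\dim\overline{lkGl}/|\bar T|=\dim(l'k[TC_G(S)]l')/|T|$ is odd.
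\end{proof}

\begin{proposition}\label{prop:kappa}
Let $S\in\Q(\F)$.
\begin{enumerate}
\item[\rm(i)] If there is a $2$-permutation equivalence based at $(i,j)$, then $\kappa_S(A)=\kappa_S(B)$.
\item[\rm(ii)] If $M$ and $V$ satisfy \eqref{eq:setup}, then $\kappa_S(A)=\kappa_S(B)+\rho_S([V])$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Write the equivalence as $[U_1]-[U_2]$, and put $W=U_1j\oplus U_2j$. By Proposition \ref{prop:BP}, $j$ also determines $\F$. By the bimodule structure of $B$, the bimodule $W$ is therefore a summand of a sum of bimodules $kGi\otimes_{kR}{}_\varphi kP$ with $\varphi:R\to P$ in $\F$. Write $\varphi=c_g$ with ${}^g(R,e_R)\leq(P,e_P)$. Then such a bimodule is isomorphic to $kG\,{}^gi\otimes_{k\varphi(R)}kP$, which is admissible. So $W$ is admissible.

The classes of $B$ and $E(W)$ differ only in the signs of the mixed terms. Hence $\kappa_S(B)=\kappa_S(E(W))$, and $\dim E(W)/|P|$ is odd. By Lemma \ref{lem:mult} with $Q=P$, we have $\dim E(W)/|P|\equiv\epsilon(W)\pmod2$. Now apply Lemma \ref{lem:invariant}.

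(ii) Put $W=Mj\otimes V^*$, so that $E(W)\cong B\otimes\End_k(V)$. Then $W$ is not small. It is a summand of $kGi\otimes\End_k(V)$, which is the sum of $kGi$ and a small bimodule. So $W$ is admissible and $\epsilon(W)=1$.

Let $Z$ be the centre of $\bar T$. The numbers $x=\dim\End_k(V_S)$ and $x_Z=\dim\End_k(V_S)(Z)$ are odd. By (2) and \eqref{eq:free},
\[
\phi\big(\overline{E(W)}\big)=x_Z\,\phi(\bar B)+\frac{x-x_Z}{|\bar T|}\cdot\frac{\dim\bar B}{|\bar T|}.
\]
By Lemma \ref{lem:invariant}, the left side is $\kappa_S(A)$ modulo $2$, and $\dim\bar B/|\bar T|$ is odd. Since $(x-x_Z)/|\bar T|$ is $\rho_S([V])$ modulo $2$, the result follows.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{theo:blocks}]
Proposition \ref{prop:ab} gives (a)$\Rightarrow$(b), and taking the Euler characteristic gives (b)$\Rightarrow$(c). Assume (c). We may suppose that $p=2$. If $k$ is algebraically closed, then Proposition \ref{prop:kappa} gives $\rho_S([V])=0$ for all $S\in\Q(\F)$. So (a) follows from Lemmas \ref{lem:setup} and \ref{lem:detect}.

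In general, extend scalars to an algebraic closure $\bar k$. Then $i$ and $j$ split into source idempotents $i_s$ and $j_t$. The points containing the $i_s$ are Galois conjugate. So the fusion system of $i_s$ and the numbers $\kappa_S(i_s\bar kGi_s)$ do not depend on $s$, and similarly for the $j_t$.

The given equivalence splits into $2$-permutation equivalences between blocks \cite[\S10]{BP}. By Proposition \ref{prop:BP}, each of these is based at some $(i_s,j_t)$. Also, a block component of $\bar k\otimes_kM$ satisfies \eqref{eq:setup} with the source $\bar k\otimes_kV$, for some pair $(i_{s'},j_{t'})$. The preceding argument therefore gives $[\bar k\otimes_kV]\in D_{\bar k}^\Omega(P)$. The map $D_k(P)\to D_{\bar k}(P)$ is injective by the Noether--Deuring theorem, so (a) holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:principal}]
We may again suppose that $p=2$ and that $k$ is algebraically closed. For $S\in\Q(\F)$, the block $\bar e$ is principal, and $\bar T$ is a Sylow subgroup of $\bar G$. By the Brauer--Suzuki theorem, $Z(\bar T)$ centralises $k\bar G\bar e$. So $\phi(\bar A)=0$, and $\kappa_S(A)=0$. The two fusion systems agree \cite[Theorem 9.11.2]{Lin}, so likewise $\kappa_S(B)=0$. Proposition \ref{prop:kappa} (ii) and Lemma \ref{lem:detect} now give (a).
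\end{proof}

\section{Proof of Theorem \ref{theo:guess}}\label{s6}

In this section $p=2$ and $k$ is algebraically closed. All three examples use one construction. Let $G=O\rtimes G_0$ with $|O|$ odd, and let $P$ be a Sylow $2$-subgroup of $G_0$. Let $\hat V$ be a $kG$-module whose restriction to $O$ is simple, with block $e$, and whose restriction $V$ to $P$ is an endopermutation module. Then
\[
kGe\cong\End_k(\hat V)\otimes kG_0.
\]
Let $b_0$ be a block of $kG_0$ such that $\Br_P(b_0)$ is a block. The corresponding block $b$ of $kGe$ has the same property. Their source idempotents for $P$ are unique up to conjugacy, so we may write $\kappa_S(b_0)$ and $\kappa_S(b)$. The Morita bimodule $\hat V\otimes kG_0b_0$ is a summand of $\Ind_{\Delta P}^{G\times G_0}(V)$, and its source is the cap of $V$. Proposition \ref{prop:kappa} gives
\begin{equation}\label{eq:twist}
\kappa_S(b)=\kappa_S(b_0)+\rho_S([V])\qquad(S\in\Q(\F)).
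\end{equation}

The basic case is the group $3^{1+2}_+\rtimes Q_8\cong\mathrm{SU}_3(2)$ studied in \cite{H2}. A faithful irreducible character $\theta$ of $3^{1+2}_+$ extends to a character $\hat\theta$ with values $3,-1,1$ on the elements of $Q_8$ of orders $1,2,4$. Let $\eta$ be its reduction modulo $2$. Then $\End_k(\eta)$ has a $Q_8$-stable basis indexed by $\FF_3^2$, and $Q_8$ acts regularly on the nonzero vectors. In particular $\rho(\eta)=1$.

\subsection{Condition (iv) does not imply (i)}

Let $G_1=3^{1+2}_+\rtimes Q_8$, $G=G_1\times Q_8$ and $H=Q_8\times G_1$. The blocks of $G$ and $H$ over $\theta$ are exchanged by a group isomorphism, so (iv) holds. They are also Morita equivalent via a bimodule whose source is the outer tensor product of $\eta$ and $\eta^*$. On the first factor $Q_8$ this source has $\rho=1$, so (i) fails.

\subsection{Condition (ii) does not imply (iii)}

Write $Q_8=F/F_1$ with $F$ free of rank $2$. Let $P=F/F_1^2$, and let $\pi:P\to Q_8$ be the projection, with kernel $S$.

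The module $S$ is the kernel of a surjection from $(\FF_2Q_8)^2$ onto the augmentation ideal. So it is a second syzygy of $\FF_2$ of dimension $9$, and the involution of $Q_8$ acts nontrivially on it. Hence a subgroup $Q\leq P$ with $|\pi(Q)|=2$ is not central. Since $S\leq\Phi(P)$, it follows that
\begin{equation}\label{eq:cyclic}
\pi(C_P(Q))\ \text{ is cyclic whenever }\ |\pi(Q)|=2.
\end{equation}

Let $O=3^{1+2}_+$ and $G=O\rtimes P$, with $P$ acting through $\pi$. Let $b$ be the block over $\theta$, and take $H=P$ and $c=1$. By \eqref{eq:twist}, $\kappa_S(b)=1$. But $\kappa_R(kP)=0$ for every $R<P$. By Propositions \ref{prop:BP} and \ref{prop:kappa} (i), condition (iii) fails.

We construct a global isotypy, in the sense of \cite[Definition 9.5.1]{Lin}. For $R\leq P$, put $\sigma(R)=-1$ if $|\pi(R)|=2$, and $\sigma(R)=1$ otherwise. We have $C_G(R)=C_O(R)\rtimes C_P(R)$. If $R\leq S$, then $C_O(R)=O$, and we put $\theta_R=\theta$. Otherwise $C_O(R)=Z(O)$, and we let $\theta_R$ be the central character of $\theta$. The block of $C_G(R)$ associated with $b$ is the one over $\theta_R$.

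Let $Q\leq P$ and let $\lambda$ be a character of $C_P(Q)$. For $u\in C_P(Q)$ and $x\in C_O(Q)$, set
\[
I_Q(\lambda)(ux)=\begin{cases}\hat\theta(ux)\lambda(u)&\text{if }Q\leq S,\\ \sigma(Q\langle u\rangle)\theta_Q(x)\lambda(u)&\text{if }Q\not\leq S.\end{cases}
\]
In the second case, $u\mapsto\sigma(Q\langle u\rangle)$ is a linear character up to sign, by \eqref{eq:cyclic}. So each $I_Q$ is, up to sign, induced by a Morita equivalence over $\O$. It is therefore a perfect isometry.

The family $(I_Q)$ is invariant under $P$-conjugation, and both fusion systems are $\F_P(P)$. So the equivariance condition holds. For $R=Q\langle u\rangle$ and $x\in C_O(R)$, the values of $\hat\theta$ give in all cases
\[
I_Q(\lambda)(ux)=\sigma(R)\theta_R(x)\lambda(u)=\lambda(u)\,I_R(1)(x).
\]
This is the compatibility with the generalised decomposition maps. Thus (ii) holds.

\subsection{Condition (iii) does not imply (iv)}

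Let $K=\mathrm{SL}_3(4)$, with centre $Z\cong C_3$ and upper unitriangular subgroup $P_0$. This choice of group was suggested by Park's example for the gluing problem \cite{Pa}. Let $K_1,K_2$ be the maximal parabolic subgroups containing $P_0$, and put $Q_r=O_2(K_r)$. For $a\in\FF_4^\times$, let $S_a\cong C_4\times C_4$ consist of the elements of $P_0$ whose superdiagonal $(x,y)$ satisfies $x=ay$. We use the following facts.
\begin{enumerate}
\item[(K1)] $K$ has one class of involutions, with centralisers conjugate to $Z\times P_0$. The twelve elements of order $4$ in $S_a$ are conjugate and have centraliser $Z\times S_a$. The three values of $a$ give the three classes of elements of order $4$.
\item[(K2)] The normaliser of a nontrivial $2$-subgroup lies in a conjugate of $K_1$ or $K_2$. Hence each character of $Z$ extends to a linear character of it, of order dividing $3$.
\item[(K3)] Every automorphism $\alpha$ of $P_0$ preserving $\F_{P_0}(K)$ extends to $K$. If $\alpha$ fixes two of the $S_a$, then the extension is trivial on $Z$.
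\end{enumerate}
The first two are standard. For (K3), let $t=\mathrm{diag}(\omega,1,\omega^{-1})$, where $\omega$ generates $\FF_4^\times$. Then $\Aut_K(P_0)=\mathrm{Inn}(P_0)\langle c_t\rangle$. After composing with inner, field and graph automorphisms, $\alpha$ commutes with $c_t$ and fixes the two maximal elementary abelian subgroups $Q_1,Q_2$. After composing with a diagonal automorphism, it is trivial on $P_0/Z(P_0)$, and hence on $Z(P_0)$. On $Q_r\cong\FF_4^2$ it normalises $\mathrm{SL}_2(4)$, so it is semilinear, and therefore linear. Since $t$ has distinct eigenvalues on $Z(P_0)$ and $Q_r/Z(P_0)$, we get $\alpha=1$. Finally, the field and graph automorphisms invert $Z$ and induce transpositions of the $S_a$, while diagonal automorphisms centralise $Z$ and permute the $S_a$ evenly. This proves (K3).

Let $\zeta$ be a faithful character of $Z$. The idempotents $b_0,c_0\in kZ$ of $\zeta$ and $\bar\zeta$ are blocks of $kK$ with defect group $P_0$. The next lemma lifts the isometry given by complex conjugation; compare Kessar's isotypies between Galois conjugate blocks \cite{Ke}.

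\begin{lemma}\label{lem:exists}
There is a $2$-permutation equivalence between $kKc_0$ and $kKb_0$ with vertices in $\Delta P_0$.
\end{lemma}

\begin{proof}
By the character of a $2$-permutation module we mean the character of its lift. We first find a virtual $2$-permutation $kKb_0$-module $u$ such that, for each nontrivial $2$-subgroup $Q$, the character of $u(Q)$ is linear. We use descending induction on $|Q|$.

Suppose that this holds for all subgroups larger than $Q$. By (K1) and coprime action, every $2$-singular element of $N_K(Q)/Q$ has the form $zy$, with $z\in Z$ and $y\neq1$ a $2$-element. The character of $u(Q)$ takes the value $\zeta(z)\dim u(Q\langle y\rangle)=\zeta(z)$ there. So it differs by a virtual projective character from the extension of $\zeta$ given by (K2). Every indecomposable projective $k[N_K(Q)/Q]$-module is the Brauer construction of a $2$-permutation module with vertex $Q$. So we can correct $u$ by such modules, and the induction proceeds.

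All Brauer constructions of $u^*\otimes u-[k]$ at nontrivial subgroups have character zero. By considering a maximal vertex, we see that this element is virtually projective. Put $\gamma_0=\Ind_{\Delta K}^{K\times K}(u)b_0$. As $\zeta^2=\bar\zeta$, this is a virtual $kKc_0$-$kKb_0$-bimodule. It satisfies the equations of a $2$-permutation equivalence modulo projective bimodules.

Let $\chi_u$ be the character of $u$, let $\chi$ run over the irreducible characters of $b_0$, and put
\[
\mu_0(g,h)=\sum_\chi\chi_u(g)\chi(g)\chi(h^{-1}),\qquad\mu_1(g,h)=\sum_\chi\chi(g^{-1})\chi(h^{-1}).
\]
Then $\mu_0$ is the character of $\gamma_0$. If $g=zy$ is $2$-singular, then $\chi_u(g)\chi(g)=\zeta(z)^2\chi(y)=\chi(g^{-1})$, because $y$ is conjugate to $y^{-1}$. If $g$ is $2$-regular and $h$ is not, then both sums vanish by block orthogonality. So $\mu_1-\mu_0$ is a virtual projective character.

Add a virtual projective bimodule to $\gamma_0$ to obtain $\gamma$ with character $\mu_1$. Then $\gamma^*\otimes_{kK}\gamma-[kKb_0]$ is virtually projective and has character zero, so it is zero. The other equation follows in the same way.
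\end{proof}

Let $N=Q_8\times Q_8$, $G_0=K\times N$ and $P=P_0\times N$. We regard $b_0$ and $c_0$ as blocks of $kG_0$. The Frobenius twist in the next proof is borrowed from Miller's work on endotrivial complexes \cite{Mi1}.

\begin{lemma}\label{lem:none}
There is no splendid Rickard complex between $kG_0b_0$ and $kG_0c_0$ with vertices in $\Delta P$.
\end{lemma}

\begin{proof}
Suppose that $X$ is one. Fix $r\in\{1,2\}$, let $Q=Q_r\times N$, and let $Q\leq R\leq P$. Then $C_{G_0}(R)=Z\times Z(R)$. So $X(\Delta R)$ is a Rickard complex for the local algebra $kZ(R)$ \cite[Theorem 4.1]{Ri}. Its homology is therefore free of rank one, in a single degree. Hence
\[
Y_R=k\otimes_{kZ(R)}X(\Delta R),
\]
on which $N_{G_0}(R)$ acts diagonally, has one-dimensional homology.

The terms of $X$ are summands of modules $\Ind_{\Delta G_0}^{G_0\times G_0}(U)$, with $U$ a permutation module. For such a module the construction $Y_R$ yields $kZ\otimes U(R)$. It follows that $Y_Q$ is a complex of $2$-permutation $k[K_r/Q_r]$-modules, and that the natural map $Y_R\to Y_Q(R/Q)$ is an isomorphism.

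Let $\lambda_r$ be the character of $K_r$ on the homology of $Y_Q$. Let $\lambda$ be the character of $N_K(P_0)$ on the homology of $Y_P$. Write $Y_Q'$ for the twist of $Y_Q$ by the Frobenius automorphism of $k$. By (S), $Y_Q'\otimes Y_Q^*$ is homotopy equivalent to the one-dimensional module $\lambda_r^2\lambda_r^{-1}=\lambda_r$. Taking the Brauer construction at $P/Q$ shows that $\lambda_r$ restricts to $\lambda^2\lambda^{-1}=\lambda$ on $N_K(P_0)$.

Each $\lambda_r$ is trivial on the perfect subgroup $\mathrm{SL}_2(4)$ of $K_r$. So $\lambda$ is trivial on $\mathrm{diag}(\omega,\omega^{-1},1)$ and on $\mathrm{diag}(1,\omega,\omega^{-1})$. These two elements generate the diagonal torus, which contains $Z$. But $\Delta Z$ acts on $X$ by the nontrivial character $\zeta\bar\zeta^{-1}$, a contradiction.
\end{proof}

The field automorphism exchanges $b_0$ and $c_0$. We now twist both blocks so that no automorphism exchanging them can come from a splendid equivalence. Put
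\[
Y_1=K/ZS_1,\qquad Y_2=K/ZS_\omega\sqcup\{\mathrm{pt}\}.
\]
By (K1), the set $K/ZS_a$ has $1260$ points. An involution fixes $12$ of them. An element of order $4$ of $S_{a'}$ fixes $12$ if $a'=a$, and none otherwise. So the number of $S_{a'}$-orbits on this set is
\begin{equation}\label{eq:orbits}
90\ \text{ if }a'=a,\qquad 81\ \text{ if }a'\neq a.
\end{equation}

Let $O=(3^{1+2}_+)^{Y_1}\times(3^{1+2}_+)^{Y_2}$. The group $K$ permutes the factors, and the $r$-th factor of $N$ acts diagonally on those indexed by $Y_r$. Put $G=O\rtimes G_0$ and $\hat V=\eta^{\otimes Y_1}\otimes\eta^{\otimes Y_2}$. Then $\End_k(V)$ has the $P$-stable basis $(\FF_3^2)^{Y_1}\times(\FF_3^2)^{Y_2}$. Let $b$ and $c$ be the blocks of $kGe$ corresponding to $b_0$ and $c_0$. Their fusion system is $\F=\F_P(G)=\F_P(G_0)$.

\begin{proposition}\label{prop:example}
The blocks $b$ and $c$ are Morita equivalent via a bimodule with endopermutation source, and they are $2$-permutation equivalent. They are not splendidly Rickard equivalent.
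\end{proposition}

\begin{proof}
The functor $U\mapsto\hat U=\hat V\otimes U\otimes\hat V^*$ is an equivalence from $kG_0$-bimodules to $kGe$-bimodules, compatible with tensor products and duals. Since $V\otimes V^*$ is a permutation module, this functor and its inverse preserve $2$-permutation bimodules with vertices in $\Delta P$. So Lemma \ref{lem:exists}, tensored with $kN$, gives a $2$-permutation equivalence between $b$ and $c$. For the same reason, Lemma \ref{lem:none} holds for $b$ and $c$ as well.

For an automorphism $\alpha$ of $G_0$ stabilising $P$, let $M_\alpha$ be the image of $(kG_0)_\alpha$ under this functor. The Morita bimodule $bM_\alpha$ has vertex $\Delta(\alpha|_P)$ and an endopermutation source of class $[{}_\alpha V]-[V]$. When $\alpha$ is the field automorphism, it gives a Morita equivalence between $b$ and $c$.

Suppose that $X$ is a splendid Rickard complex between $b$ and $c$, without contractible summands. By Proposition \ref{prop:BP}, its vertices lie in $\Delta(\alpha)$ for an automorphism $\alpha$ of $P$ preserving $\F$. Now $P_0$ is the hyperfocal subgroup of $\F$, and $N$ is the largest normal subgroup of $\F$. So $\alpha$ stabilises both, and it extends to $G_0$ by (K3).

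Let $S\in\Q(\F)$. Proposition \ref{prop:kappa} (i) gives $\kappa_{\alpha(S)}(b)=\kappa_S(c)$. With Lemma \ref{lem:exists}, it also gives $\kappa_S(b_0)=\kappa_S(c_0)$. Since $\alpha$ permutes $b_0$ and $c_0$, it follows that $\kappa_{\alpha(S)}(b_0)=\kappa_S(c_0)$. By \eqref{eq:twist}, $\rho_S([{}_\alpha V])=\rho_S([V])$. Lemma \ref{lem:detect} now yields
\begin{equation}\label{eq:alphaV}
[{}_\alpha V]-[V]\in D_k^\Omega(P).
\end{equation}

Let $z_1,z_2$ be the involutions of the two factors of $N$. Each has $12$ square roots in $N$, whereas $z_1z_2$ has $36$. So $\alpha(z_r)=z_{r'}$ for a permutation $r\mapsto r'$ of $\{1,2\}$.

Let $R\leq P_0$, and let $n_r(R)$ be the number of $R$-orbits on $Y_r$. Let $N'\cong Q_8$ be a subgroup of $N$ containing $z_r$. The deflation-restriction of $V$ to $(R\times N')/R$ has
\[
\rho\equiv9^{\,n_{3-r}(R)}\cdot\frac{9^{\,n_r(R)}-1}{8}\equiv n_r(R)\pmod2.
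\]
By \eqref{eq:alphaV} and Lemma \ref{lem:rho}, we get $n_{r'}(\alpha(R))\equiv n_r(R)\pmod2$ for all $R$. Taking $R=1$ gives $r'=r$, because $|Y_1|$ is even and $|Y_2|$ is odd. Then \eqref{eq:orbits} shows that $\alpha$ fixes $S_1$ and $S_\omega$. By (K3), $\alpha$ fixes $b_0$.

Hence $bM_\alpha$ induces a Morita self-equivalence of $b$. By \eqref{eq:alphaV} and Theorem \ref{theo:blocks}, there is a splendid Rickard complex $X_\alpha$ from $b$ to itself with vertices in $\Delta(\alpha)$. Since $\alpha$ preserves $\F_P(G)$, the Mackey formula shows that $X_\alpha^*\otimes_{kG}X$ is a splendid Rickard complex between $b$ and $c$ with vertices in $\Delta P$. This contradicts Lemma \ref{lem:none}.
\end{proof}

Proposition \ref{prop:example} completes the proof of Theorem \ref{theo:guess}.

\end{document}
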